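\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dz}{\partial_\theta}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\mcf}{\textsc{mcf}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[A short proof of neckpinch universality]
{A short proof of universality in mean curvature flow neckpinches}
\author{Claude}
\date{Autonomous unpublished manuscript}

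\begin{abstract}
We give a short proof of the theorem of Gang and Knopf that a noncompact surface near a standard
neck, with no symmetry assumed, pinches under mean curvature flow at one point, around a unique
axis, and with a universal rotationally symmetric profile. The proof fits a hyperboloid to the
surface at a geometric sequence of scales. Its analytic tools are the maximum principle, interior
estimates, and the heat kernel on a line. It needs fewer hypotheses than the original and gives
better decay rates.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the main theorem of Gang and Knopf \cite{GK15} on mean
curvature flow (\mcf). That theorem concerns a complete surface in $\bR^3$ that starts near a
standard round neck but need not have any symmetry. It says that the surface \textsc{(i)} becomes
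singular in finite time, \textsc{(ii)} pinches at one point around a well-defined axis,
\textsc{(iii)} does so with a universal profile, and \textsc{(iv)} loses its asymmetry at a definite
rate. We recover all four conclusions from weaker hypotheses and with better exponents. Before
stating the result, we describe the existing approaches and what we take from them.

Surfaces $\cM_t\subset\bR^3$ evolve by \mcf\ if their points move with velocity $-H\nu$. Colding and
Minicozzi proved that spheres and cylinders are the only generic singularity models \cite{CM12}, and
that cylindrical tangent flows are unique \cite{CM15}. Finer asymptotics were first obtained for
surfaces of revolution; see Angenent and Vel\'azquez \cite{AV97}, and Gang and Sigal \cite{GS09}.
Gang, Knopf, and Sigal \cite{GKS18} needed only discrete symmetries, and \cite{GK15} removed these as
well. The proof in \cite{GK15} couples two bootstrap arguments and imports substantial parts of both
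from \cite{GKS18}. One controls Lyapunov functionals for the derivatives of orders two through five.
The other combines seven modulation equations with propagator estimates in several weighted norms.

Later work treats cylindrical singularities locally and in all dimensions. Sun and Xue
\cite{SX22,SX26} derive a normal form at a given cylindrical singularity, and show that
nondegenerate singularities are isolated and stable; see also \cite{Gang17,SWX25,Sz26}. Bamler and
Lai \cite{BL25} reduce nearly cylindrical flows to ordinary differential inequalities, and they and
Ghosh \cite{Ghosh25} give new proofs of the uniqueness of the cylinder. The closest work to ours is
that of Choi, Daskalopoulos, and Sesum \cite{CDS26}, who show that a long neck with a small quadratic
bend forms a nondegenerate neckpinch. They use pseudolocality, localized Gaussian $L^2$ estimates,
barriers, and a degree-theoretic shooting argument for the center, time, and axis of the
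singularity. These results apply far more widely than ours. On the other hand, their main statements
describe the flow near the singular point, while Part~\textsc{(iv)} below asks for estimates on the
whole surface.

Our proof uses none of those results. It iterates one statement, Theorem~\ref{Improvement}: a surface
close to a hyperboloid of revolution flows, after its waist has shrunk by a fixed factor, to a surface
twice as close to another hyperboloid. There are no energy estimates or modulation equations, and we
need neither the monotonicity formula nor pseudolocality. The singular point and time do not have to
be located in advance.

Several ingredients have antecedents. Iterating a compactness argument in this way is the method of
improvement of flatness, which goes back to De~Giorgi; see Savin \cite{Savin07}. The cubic weight in
our measure of closeness comes from work of Bricmont and Kupiainen \cite{BK94} and Merle and Zaag
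\cite{MZ97} on semilinear heat equations, and it is also used in \cite{GS09,GKS18,GK15}. Hyperboloids
are classical barriers for necks; see Ecker \cite{Ecker04}. We measure asymmetry by the normal
component of a rotation field and reduce it by moving the axis. That idea is taken from the Neck
Improvement Theorem of Brendle and Choi \cite{BC19}, and we prove the version we need. What we add is
a pointwise inequality for the defining polynomial of a moving hyperboloid (Lemma~\ref{Key}), and
three inequalities (Definition~\ref{Neck}) that reproduce themselves from one scale to the next.

\medskip

The paper is organized as follows. Section~\ref{Preliminaries} contains notation, hypotheses, and an
outline. Section~\ref{Evolution} derives the evolution equations. We state the improvement step in
Section~\ref{Step}, prove it in Section~\ref{StepProof}, and iterate it in Section~\ref{Iteration}.
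Sections~\ref{Decomposition} and \ref{Finish} convert the outcome into the Main Theorem. Two
elementary computations appear in the appendices.

To state the result, we call a surface a \emph{graph} in a cylindrical coordinate system
$(x,r,\theta)$ if it has the form $r=u(x,\theta)$ for a smooth positive function $u$ on
$\bR\times\bS^1$. We write $\jb{y}=\sqrt{1+|y|^2}$.

\begin{main}
Let $\cM_0$ satisfy Hypotheses~[H1]--[H4] of Section~\ref{Assumptions}. This is the case, in
particular, under Assumptions~[A1]--[A7] of \cite{GK15} with $b_0,c_0$ sufficiently small.

\textsc{(i)} The flow $\cM_t$ becomes singular at a time $T<\infty$.

\textsc{(ii)} There are times $0=t_0<t_1<\cdots$ tending to $T$, and cylindrical coordinate systems
$(x,r,\theta)_n$, $n\geq1$, such that $\cM_t$ is a graph in the $n$th system for $0\leq t\leq t_n$.
The systems converge, and in their limit $\cM_t$ is a graph for all $t<T$. In the limit system, $u$
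converges pointwise as $t\nearrow T$, and $u(x,\theta,t)=0$ exactly when $x=0$ and $t=T$. The only
tangent flow there is the shrinking cylinder around the $x$-axis, and
\[
 u(x,\theta,T)=\{1+o(1)\}\,\frac{|x|}{\sqrt{-2\log|x|}}\qquad\text{as }x\to0.
\]

\textsc{(iii)} The $n$th system is optimal at time $t_n$, in the sense of Definition~\ref{Optimal}.
Its decomposition
\[
 \frac{u(x,\theta,t_n)}{\lambda_\opt}=\sqrt{\frac{2+b_\opt y^2}{1+\frac12b_\opt}}+\phi_\opt,
 \qquad y=\frac{x}{\lambda_\opt},
\]
has parameters
\[
 \lambda_\opt(t_n)=\{1+o(1)\}\sqrt{T-t_n},\qquad b_\opt(t_n)=\frac{1+o(1)}{-\log(T-t_n)}.
\]

\textsc{(iv)} On each interval $[t_{n-1},t_n]$ there are smooth functions $\lambda$,
$a=-\lambda\lambda'$, and $b$, with $\lambda(t_n)=\lambda_\opt(t_n)$, $a=\frac12+o(1)$, and
$b=\{1+o(1)\}b_\opt(t_n)$, for which the following holds. In the $n$th system, put
\[
 y=\frac x\lambda,\qquad v=\frac u\lambda,\qquad \phi=v-\sqrt{\frac{2+by^2}{2-2a}}.
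\]
Then, with constants independent of $n$, $t$, $y$, and $\theta$,
\begin{multline}\label{MainDerivative}
 v^{-2}|\dz\phi|+v^{-1}|\dy\dz\phi|+v^{-2}|\dz^2\phi|\\
 +v^{-1}|\dy^2\dz\phi|+v^{-2}|\dy\dz^2\phi|+v^{-3}|\dz^3\phi|\ls b^2,
\end{multline}
and
\begin{equation}\label{MainC0}
 |\phi|\ls b^{5/2}\jb{y}^3,\qquad |\phi|\ls b\,\jb{y}^{11/10}.
\end{equation}
\end{main}

In \cite{GK15}, five more terms, with coefficients $\beta_0,\dots,\beta_4$ of size
$\cO(|\log(T-t)|^{-2})$, are subtracted in the definition of $\phi$. We can take these coefficients
to be zero. The rates there are $b^{2-\ve_1}$, $b^{2-\ve_2}$, and $b^{1-\ve_1}$ for some
$\ve_1,\ve_2>0$. Because $b\to0$, our estimates give those rates for every $\ve_1,\ve_2>0$, with
constant one as soon as $n$ is large.

\section{Preliminaries}\label{Preliminaries}

\subsection{Notation}
A \emph{frame} is a positively oriented orthonormal coordinate system $X=(x,z)\in\bR\times\bR^2$. It
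determines cylindrical coordinates by $z=r(\cos\theta,\sin\theta)$, unit vectors $e_x,e_r,e_\theta$,
and the rotation field $K=e_x\times X=re_\theta$. On a surface with unit normal $\nu$, we set
\[
 \omega=\nu\cdot e_r\qquad\text{and}\qquad J=\nu\cdot K.
\]
On a graph, with its outward normal,
\begin{equation}\label{Normal}
 \nu=\omega\,(e_r-u_xe_x-u^{-1}u_\theta e_\theta),\qquad
 \omega^{-2}=1+u_x^2+u^{-2}u_\theta^2,\qquad J=-\omega u_\theta.
\end{equation}
Tildes mark the quantities belonging to a second frame. If $|\tilde z-z|\leq\sigma\jb X$ on $\bR^3$
with $\sigma\leq1$, then the linear parts of $z$ and $\tilde z$ differ by at most $\sigma$, and hence
\begin{equation}\label{FrameChange}
 |\tilde r-r|+|\tilde K-K|+r|\tilde e_r-e_r|\leq C\sigma\jb X.
\end{equation}

We write $A$ for the second fundamental form, $\nabla$ for the covariant derivative on $\cM_t$, and
$\Box=\partial_t-\Delta_{\cM_t}$ for the heat operator along the flow. Positive constants $c,C$ depend
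only on the number $c_*$ below. Constants implicit in $\ls$ and $\asymp$ may depend on $\cM_0$.

The following notion is that of \cite[Definition~1]{GK15}. It plays no part in our analysis of the
flow and enters only in Lemma~\ref{OptimalExists}.

\begin{definition}\label{Optimal}
A frame in which $\cM_t$ is a graph is \emph{optimal}, with parameters $\lambda_\opt,b_\opt>0$, if the
function $\phi_\opt$ defined in Part~\textsc{(iii)} is orthogonal to
\[
 1,\quad y,\quad y^2,\quad\cos\theta,\quad\sin\theta,\quad y\cos\theta,\quad y\sin\theta
\]
in $L^2(e^{-a_1y^2/2}\,dy\,d\theta)$, where $a_1=\frac12-\frac14b_\opt$.
\end{definition}

\subsection{Main assumptions}\label{Assumptions}
Fix $c_*\in(0,1]$, and let $\eta>0$ be sufficiently small in terms of $c_*$. Let $0<b_0\leq\eta$ and
$|a_0-\frac12|\leq\frac14$, and put
\[
 V(x)=\sqrt{\frac{2+b_0x^2}{2-2a_0}}.
\]
We assume that $\cM_0$ is the graph of a function $u_0$ with these properties:
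\begin{itemize}
\item[{[H1]}] $u_0\geq c_*V$ and $|\dx u_0|+u_0^{-1}|\dz u_0|\leq1/c_*$.
\item[{[H2]}] $|u_0^2-V^2|\leq\eta\,b_0^{3/2}\jb x^3$.
\item[{[H3]}] $|\dz u_0|\leq\eta\,b_0^{3/2}\jb x^5$.
\item[{[H4]}] $|A|$ and $|\nabla A|$ are bounded on $\cM_0$.
\end{itemize}

The lower bound in [H1] is part of Assumption~[A1] of \cite{GK15}. There too we regard $c_*$ as fixed
before $b_0$ is chosen: this bound is what keeps a slightly tilted axis inside the surface near
spatial infinity. The next lemma is checked in Appendix~\ref{AppA}.

\begin{lemma}\label{Implies}
If $b_0$ and $c_0$ are sufficiently small, then Assumptions~[A1]--[A5] of \cite{GK15} imply
[H1]--[H4].
\end{lemma}

\subsection{Standard facts}
Besides interior $L^p$ and Schauder estimates for linear parabolic equations \cite{Lieberman96}, we
use four facts.

\begin{itemize}
\item[{[F1]}] Under [H4], the flow exists on a maximal interval $[0,T)$, with $A$ and $\nabla A$
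bounded on compact subintervals, and it is unique in this class. If $T<\infty$, then $A$ is unbounded
as $t\nearrow T$. See \cite{EH91,CY07}.

\item[{[F2]}] If $\cM_t$ is a graph with $\omega\geq\kappa>0$ for $0\leq t\leq t'$, then at those
times
\[
 |\nabla^jA|\leq C(j,\kappa)\min\{r,\sqrt t\}^{-1-j}\qquad(j\geq0).
\]
Indeed, Ecker and Huisken \cite[Section~3]{EH91} bound $|\nabla^jA|$ at $(X_0,t)$ by
$C(j,\kappa)\ell^{-1-j}$ if $\nu\cdot e\geq\kappa/2$ on $B_\ell(X_0)\times[t-\ell^2,t]$ for a fixed
unit vector $e$. Take $e=e_r(X_0)$ and $\ell=c(\kappa)\min\{r,\sqrt t\}$.

\item[{[F3]}] Suppose that on a compact time interval, $f$ has polynomial growth in $X$ and satisfies
$\Box f\geq gf$ with $g$ bounded. If $f\geq0$ initially, then $f\geq0$ throughout. This follows from
the usual maximum principle after adding $\ve e^{\Lambda t}\jb X^l$ to $f$, with $l$ and $\Lambda$
large.

\item[{[F4]}] A graph remains a graph under the flow, or under a change of frame with
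$|\tilde z-z|<r$ on the surface, provided that $r$ and $\omega$ keep positive lower bounds. Indeed,
these bounds give $|dr|\leq\mathrm{const}\,(|dx|+r|d\theta|)$ on the surface. By completeness, paths
lift under the local diffeomorphism $(x,\theta)$, which is thus a covering of $\bR\times\bS^1$. It has
one sheet because the homotopy class of $\theta$ has not changed.
\end{itemize}

\subsection{Strategy of the proof}
The hyperboloids $r^2=m+Bx^2$, in all frames, form a family with seven parameters. When $B$ is small
they nearly move by \mcf, provided that
\begin{equation}\label{ODE}
 m'=-2+2B,\qquad B'=-\frac{2B^2}{m}.
\end{equation}
This system already displays the universal behavior $m\approx2(T-t)$ and $1/B\approx-\log(T-t)$.

Suppose that $m(0)=1$ and that $\Phi=r^2-m-Bx^2$ is bounded by $\delta\jb x^3$ on $\cM_0$. The maximum
principle preserves this bound, up to a constant, until the waist has shrunk to a small radius $\mu$.
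Meanwhile $\Phi/\delta$ nearly solves the heat equation on a shrinking cylinder. Near the new waist,
it therefore agrees to second order with a polynomial in
\[
 \cP=\big\{P=p_0+p_1x+p_2x^2+(\xi_0+x\xi_1)\cdot z\;:\;p_i\in\bR,\ \xi_i\in\bR^2\big\}.
\]
The seven coefficients of this polynomial can be absorbed by moving the hyperboloid. The remaining
error is cubic, whereas $\Phi$ scales quadratically. So rescaling the waist to unit size gains a
factor $\mu$. The same argument, applied to $J$, shows that the asymmetry decays geometrically.

\section{How the basic quantities evolve}\label{Evolution}

For the restriction to $\cM_t$ of a function $F(X,t)$ on $\bR^3$, one has
\begin{equation}\label{Ambient}
 \Box F=\partial_tF-\operatorname{tr}_{T\cM_t}D^2F.
\end{equation}
In particular,
\begin{equation}\label{Evolve-r}
 \Box x=0,\qquad \Box r\geq-r^{-1},\qquad |\Box r^{-i}|\leq Cr^{-i-2}\quad(i=1,2).
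\end{equation}
The normal component of any Killing field satisfies the Jacobi equation, so
\begin{equation}\label{Jacobi}
 \Box J=|A|^2J\qquad\text{and}\qquad\Box\nu=|A|^2\nu.
\end{equation}
Since $|De_r|\leq r^{-1}$ and $|D^2e_r|\leq Cr^{-2}$, the product rule then gives
\begin{equation}\label{Evolve-omega}
 \big|\Box\omega-|A|^2\omega\big|\leq C\big(|A|r^{-1}+r^{-2}\big),\qquad
 |\nabla\omega|\leq|A|+r^{-1}.
\end{equation}
Our basic barrier is $\psi=2e^{7t}\jb x^3$. Because $0\leq\dx^2\jb x^3\leq6\jb x$, it satisfies
\begin{equation}\label{Barrier}
 \Box\psi\geq\psi.
\end{equation}

The main computation of the paper is the following.

\begin{lemma}\label{Key}
Let $m(t),B(t)\in(0,1]$ solve \eqref{ODE}, and let $\Phi=r^2-m-Bx^2$. Wherever $r,m\geq\gamma>0$, one
has
\[
 |\Box\Phi|\leq C(\gamma)\Big(B^{5/2}\jb x^3+B^2x^2|\Phi|^{1/3}
 +B|x||\nabla\Phi|+|\nabla\Phi|^{3/2}\Big).
\]
\end{lemma}

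\begin{proof}
Write $\nu_x=\nu\cdot e_x$. By \eqref{Ambient}, $\Box r^2=-2-2\nu_x^2$ and $\Box x^2=-2+2\nu_x^2$.
Hence
\[
 \tfrac12\Box\Phi=\frac{B^2x^2}{m}-(1+B)\nu_x^2.
\]
We compare $\nu$ with $N=D\Phi/|D\Phi|$, for which $N_x^2=B^2x^2/(r^2+B^2x^2)$. The sine of the angle
between these vectors is $|\nabla\Phi|/|D\Phi|$, and $|D\Phi|\geq2r$. So
$d=\big||\nu_x|-|N_x|\big|$ is at most $\min\{1,C(\gamma)|\nabla\Phi|\}$, and
\[
 |\nu_x^2-N_x^2|\leq2|N_x|d+d^2\leq C(\gamma)\big(B|x||\nabla\Phi|+|\nabla\Phi|^{3/2}\big).
\]
It remains to estimate
\[
 \frac{B^2x^2}{m}-(1+B)N_x^2=\frac{B^2x^2}{m}\cdot\frac{r^2+B^2x^2-(1+B)m}{r^2+B^2x^2}.
\]
The last fraction is bounded, and its numerator is $\Phi-Bm+(B+B^2)x^2$. Its absolute value is
therefore at most
\[
 C(\gamma)\min\{1,|\Phi|+B\jb x^2\}\leq C(\gamma)\big(|\Phi|^{1/3}+B^{1/2}\jb x\big).\qedhere
\]
\end{proof}

\section{The improvement step}\label{Step}

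\subsection{Inputs}
Set $\kappa_*=c_*^2/8$. The exponent $k\geq5$ below depends only on $c_*$ and is chosen in
Section~\ref{Asymmetry}.

\begin{definition}\label{Neck}
A graph $\cM$ is a \emph{$(B,\delta,\alpha,\kappa)$-neck of radius one} if, everywhere on $\cM$,
\begin{itemize}
\item[{[N1]}] $|r^2-1-Bx^2|\leq\delta\jb x^3$;
\item[{[N2]}] $|J|\leq\alpha\jb x^k$;
\item[{[N3]}] $r\geq\kappa(1+\sqrt B|x|)$ and $\omega\geq\kappa(1+r^{-1})$.
\end{itemize}
It is such a neck \emph{of radius $\rho$} if $\rho^{-1}\cM$ is one of radius one.
\end{definition}

The term $r^{-1}$ in [N3] becomes smaller under rescaling. This gain will pay for what $\omega$ loses
far from the waist.

\subsection{Outputs}
Given $\mu\in(0,\frac14]$, put $s=\frac12(1-\mu^2)$ and $L=\log\mu^{-2}$. The unit cylinder shrinks to
radius $\mu$ in time $s$. Let $m(t),B(t)$ solve \eqref{ODE} with $m(0)=1$ and $B(0)=B\ll1$. On $[0,s]$,
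the function $B(t)$ is positive and decreasing, and $(1/B(t))'=2/m$. So, with constants depending
on $\mu$,
\begin{equation}\label{ODEsolution}
 m(t)=1-2t+\cO(B),\qquad B(s)=B-LB^2+\cO(B^3).
\end{equation}
We write $\Phi=r^2-m(t)-B(t)x^2$.

\begin{theorem}\label{Improvement}
There are constants $k,\mu,\ve,c,C$, depending only on $c_*$, with the following property. Let $\cM_0$
be a $(B,\delta,\alpha,\kappa)$-neck of radius one that satisfies [H4], where
\begin{equation}\label{Range}
 \ve^{-1}B^{5/2}\leq\delta\leq\ve B^{3/2},\qquad0<\alpha\leq\ve\delta,\qquad
 \kappa_*\leq\kappa\leq\tfrac14.
\end{equation}

\textsc{(i)} The flow exists for $0\leq t\leq s$, and it consists of graphs on which
\[
 \omega\geq\tfrac12\kappa,\qquad c(1+\sqrt B|x|)\leq r\leq C\jb x,\qquad
 |\Phi|\leq C\delta\jb x^3,\qquad|J|\leq C\alpha\jb x^k.
\]

\textsc{(ii)} In a new frame $(\tilde x,\tilde z)$, the surface $\cM_s$ is a
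$(\tilde B,\frac12\delta,\frac12\alpha,\kappa-C\delta/B)$-neck of radius $\tilde\rho$, where
\begin{gather*}
 |\tilde\rho-\mu|\leq CB,\qquad|\tilde B-B+LB^2|\leq C\delta,\\
 |\tilde z-z|\leq C\alpha\jb X,\qquad|\tilde x-x|\leq C\delta/B+C\alpha|X|.
\end{gather*}
\end{theorem}

\subsection{Structure}
Part~\textsc{(i)} comes from the maximum principle. Part~\textsc{(ii)} needs two more lemmas. The
first is Taylor's theorem for the heat equation on the shrinking cylinder $r=\sqrt{1-2t}$,
\begin{equation}\label{Heat}
 h_t=h_{xx}+(1-2t)^{-1}h_{\theta\theta}.
\end{equation}
For $P\in\cP$, let $\|P\|$ be the Euclidean norm of its coefficients.

\begin{lemma}\label{Linear}
Let $h$ be a solution of \eqref{Heat} of polynomial growth on $\bR\times\bS^1\times[\frac14,s]$, with
$|h(\cdot,\cdot,\frac14)|\leq\jb x^k$. Then there is $P\in\cP$ with $\|P\|\leq C(k)$ such that
\[
 |h(\cdot,\cdot,s)-P|\leq C(k)(\mu+|x|)^3\qquad\text{on }\{r=\mu,\ |x|\leq1\},
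\]
where $C(k)$ does not depend on $\mu$. If $h$ is independent of $\theta$, or has mean zero in
$\theta$, then the same is true of $P$.
\end{lemma}

\begin{proof}
Write $h=\sum_lh_l(x,t)e^{il\theta}$. Each $(1-2t)^{-l^2/2}h_l$ solves the heat equation on $\bR$ and
has polynomial growth, so
\[
 h_l(\cdot,s)=(\sqrt2\mu)^{l^2}\,e^{(s-\frac14)\dx^2}h_l(\cdot,\tfrac14).
\]
Since $\frac18\leq s-\frac14\leq\frac14$, the heat kernel gives
$|\dx^jh_l(x,s)|\leq C(k)(\sqrt2\mu)^{l^2}$ for $|x|\leq1$ and $j\leq3$. Replace $h_0$ by its Taylor
polynomial of degree two at $x=0$, replace $h_{\pm1}$ by their Taylor polynomials of degree one, and
discard the other modes. Because $z=\mu(\cos\theta,\sin\theta)$, the result is the restriction of some
$P\in\cP$ with $\|P\|\leq C(k)$. The error is at most $C(k)(|x|^3+\mu x^2+\mu^4)$.
\end{proof}

The second lemma says that subtracting a small element of $\cP$ amounts to moving the hyperboloid. It
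is a direct computation, given in Appendix~\ref{AppB}.

\begin{lemma}\label{Move}
Let $0<B\leq1$ and $m\in\bR$. Given $P\in\cP$ with $\|P\|\leq B$, put $\tilde m=m+p_0$,
$\tilde B=B+p_2$, and $\sigma=|\xi_0|+|\xi_1|$. There is a frame $(\tilde x,\tilde z)$, depending
continuously on $P$, such that
\begin{gather}
 |\tilde z-z|\leq C\sigma\jb X,\qquad|\tilde x-x|\leq\|P\|/B+C\sigma|X|,\label{MoveFrame}\\
 \tilde r^2-\tilde m-\tilde B\tilde x^2
 =r^2-m-Bx^2-P+\cO\big(B\|P\|+\|P\|^2/B\big)\jb X^2,\label{MovePhi}\\
 2r\,(\tilde K-K)\cdot e_r=\dz P+\cO(\sigma^2)\jb X^2.\label{MoveK}
\end{gather}
All constants here are absolute.
\end{lemma}

\section{Improved estimates at the next scale}\label{StepProof}

In this section, we prove Theorem~\ref{Improvement}. Constants $C$ are independent of $\mu$, while
constants $C'$ may depend on it. We fix $\mu$ in Section~\ref{NewNeck}, in terms of one of the
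constants $C$.

Arguing by contradiction, it suffices to take a sequence of flows satisfying \eqref{Range} with
$\ve\to0$, and to verify the conclusions far out along a subsequence. We suppress the index and use
$o(\cdot)$ for limits along the sequence, with $\mu$ fixed. Thus
\begin{equation}\label{Sequence}
 B=o(1),\qquad B^{5/2}=o(\delta),\qquad\delta=o(B^{3/2}),\qquad\alpha=o(\delta).
\end{equation}

At time zero, $r_0:=\inf r\geq1-o(1)$. This follows from [N3] where $\sqrt B|x|\geq1/\kappa$, and from
[N1] elsewhere. Let $[0,t']\subseteq[0,s]$ be any interval on which the flow exists and satisfies
\begin{equation}\label{Bootstrap}
 r\geq\tfrac12\mu,\qquad\omega\geq\tfrac12\kappa.
\end{equation}
On this interval, the surfaces are graphs by [F4], and $|u_x|\leq2/\kappa$. We work on $[0,t']$ until
we have shown that one may take $t'=s$.

\subsection{The radius and the slope}
Let $\varrho=\sqrt{r_0^2-2t}$. By \eqref{Evolve-r}, we have
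$\Box(r-\varrho)\geq(r-\varrho)/(r\varrho)$. So [F3] gives
\begin{equation}\label{r-below}
 r^2\geq1-2t-o(1).
\end{equation}
Next consider $f_1=r-\kappa(1\pm\sqrt Bx)$ and $f_2=\omega-\kappa(1+r^{-1})$, which are nonnegative at
time zero. In \eqref{Evolve-omega}, the term $|A|^2\omega$ absorbs $C|A|r^{-1}$ at the cost of
$Cr^{-2}$. Together with \eqref{Evolve-r}, this shows that $\Box f_i\geq-C'r^{-i}$ and
$|\Box r^{-i}|\leq C'r^{-i}$. Hence $f_i+(e^{C't}-1)r^{-i}$ is a supersolution, and
\begin{equation}\label{Loss}
 r\geq\kappa(1+\sqrt B|x|)-\frac{C't}{r},\qquad
 \omega\geq\kappa\Big(1+\frac1r\Big)-\frac{C't}{r^2}.
\end{equation}
In particular,
\begin{equation}\label{Cone}
 1+\sqrt B|x|\leq C'r.
\end{equation}
Because $2\mu\leq\frac12$, estimate~\eqref{Loss} also provides $R=R(c_*,\mu)$ such that
\begin{equation}\label{Renewed}
 r\geq\kappa(2\mu+\sqrt B|x|),\qquad\omega\geq\kappa(1+2\mu/r)
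\end{equation}
throughout the \emph{outer region} $\{r\geq R\}$.

\subsection{The distance to the hyperboloid}
We claim that
\begin{equation}\label{Trap}
 |\Phi|<\delta\psi\leq70\,\delta\jb x^3.
\end{equation}
This holds at time zero. It also holds for large $|x|$, because $u$ grows at most linearly. If it
fails, there is a first time and a point at which $\pm\Phi=\delta\psi$. At that point
$\pm\nabla\Phi=\delta\nabla\psi$, so $|\nabla\Phi|\leq C\delta\jb x^2$, and
$\pm\Box\Phi\geq\delta\,\Box\psi$. By \eqref{Barrier} and Lemma~\ref{Key},
\[
 \delta\jb x^3\leq|\Box\Phi|\leq C'\big(B^{5/2}+B^2\delta^{1/3}+B\delta+\delta^{3/2}\big)\jb x^3.
\]
All four terms in parentheses are $o(\delta)$ by \eqref{Sequence}. This contradiction proves
\eqref{Trap}. It follows that $u(0,\cdot,\cdot)\leq2$, and so
\begin{equation}\label{LinearGrowth}
 \jb X\leq C\jb x\quad\text{on }\cM_t.
\end{equation}

\subsection{The inner region}\label{Inner}
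By \eqref{Cone}, the \emph{inner region} $\{r\leq R\}$ lies in a band $|x|\leq C'B^{-1/2}$. On any
such band, \eqref{Trap} and $\delta=o(B^{3/2})$ give
\begin{equation}\label{Cylinder}
 u-\sqrt{1-2t+Bx^2}\to0\quad\text{uniformly}.
\end{equation}
For $t$ bounded away from zero, [F2] bounds all derivatives of $u$ there. By interpolation,
\eqref{Cylinder} then holds with all spatial derivatives, and so $\omega\to1$ uniformly.

Choose $t''=t''(c_*,\mu)>0$ so small that \eqref{Loss} gives $\omega\geq\frac34\kappa$ for
$t\leq t''$. For $t\geq t''$, we have $\omega\geq\kappa$ in the outer region and $\omega=1-o(1)$ in the
inner region. With \eqref{r-below}, this improves both inequalities in \eqref{Bootstrap} by a definite
amount. Moreover, [F2] bounds the curvature for $t\geq t''$, independently of $t'$. By [F1] and
continuity, we may take $t'=s$.

At time $s$, the inequalities \eqref{Renewed} now hold on the whole surface. Indeed, in the inner
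region they follow from \eqref{Cylinder}, $\omega=1-o(1)$, and $\kappa\leq\frac14$.

\subsection{The asymmetry}\label{Asymmetry}
We compare $J$ with $Z=g(t)\,\omega\jb x^k$. By \eqref{Evolve-omega},
\[
 \frac{(\Box-|A|^2)Z}{Z}\geq\frac{g'}{g}-C\big(|A|r^{-1}+r^{-2}\big)
 -C(k)\big(1+|A|+r^{-1}\big).
\]
By \eqref{r-below} and [F2], we have $r\geq\frac12\sqrt{1-2t}$ and $|A|\leq C(t^{-1/2}+r^{-1})$. So
the right side is nonnegative if
\[
 \frac{g'}{g}=\frac{C_1}{1-2t}+\frac{C(k)}{\sqrt{t(1-2t)}},
\]
where $C_1$ depends on $c_*$ but not on $k$ or $\mu$. We fix $k=\max\{5,C_1+2\}$ and take
$g(0)=1/\kappa_*$. The last term above is integrable on $(0,\frac12)$. Applying [F3] to
$\alpha Z\pm J$, we obtain
\begin{equation}\label{J-bound}
 |J|\leq C\alpha\,(1-2t)^{1-k/2}\jb x^k.
\end{equation}
This completes the proof of Part~\textsc{(i)}.

\subsection{The linearized limit}
By Section~\ref{Inner}, the flows converge smoothly to the shrinking cylinder on compact subsets of
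$\bR\times\bS^1\times(0,s]$. On such sets $\nabla\Phi\to0$, and $f=\Phi/\delta$ is bounded. So
Lemma~\ref{Key} gives
\[
 |\Box f|\leq o(1)\,(1+|\nabla f|).
\]
This is a linear equation for $f$ whose drift and source tend to zero. By interior $L^p$ estimates, a
subsequence converges locally uniformly to a solution $h$ of \eqref{Heat} with $|h|\leq70\jb x^3$.

In the same way, \eqref{Jacobi} and \eqref{J-bound} let us assume that $-2rJ/\alpha$ converges
locally uniformly to a function $h^*$. On the cylinder, $r=\sqrt{1-2t}$ and $|A|^2=(1-2t)^{-1}$. So
$h^*$ also solves \eqref{Heat}. It has polynomial growth, and $|h^*(\cdot,\cdot,\frac14)|\leq C\jb x^k$.

By \eqref{Normal}, $\dz(u^2)=-2rJ/\omega$. Hence $h^*=\lim\alpha^{-1}\dz(u^2)$ has mean zero in
$\theta$. Since $\alpha=o(\delta)$, the same identity shows that $h$ is independent of $\theta$.
Lemma~\ref{Linear} now gives $P_1,P_2\in\cP$ of norm at most $C$, with $P_1$ depending only on $x$,
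such that
\begin{equation}\label{Taylor}
 |h-P_1|+|h^*-\dz P_2|\leq C(\mu+|x|)^3\qquad\text{for }t=s,\ r=\mu,\ |x|\leq1.
\end{equation}
Here we used the fact that $\dz$ is an isometry of the mean-zero part of $\cP$.

\subsection{The new neck}\label{NewNeck}
Apply Lemma~\ref{Move} to $m(s)$, $B(s)$, and $P=\delta P_1+\alpha P_2$. Then $\|P\|\leq C\delta$ and
$\sigma\leq C\alpha$. Put $\tilde\rho=\sqrt{\tilde m}$ and
$\tilde\Phi=\tilde r^2-\tilde m-\tilde B\tilde x^2$. The four displayed bounds in
Part~\textsc{(ii)} follow from \eqref{ODEsolution} and \eqref{MoveFrame}. It remains to verify
[N1]--[N3] on $\tilde\rho^{-1}\cM_s$.

By \eqref{MovePhi} and \eqref{LinearGrowth}, we have $\tilde\Phi=\Phi-\delta P_1+o(\delta)\jb x^2$ on
$\cM_s$. Using \eqref{Taylor} where $|x|\leq1$, and \eqref{Trap} where $|x|\geq1$, we get
\[
 |\tilde\Phi|\leq C\delta(\mu+|x|)^3\leq C\delta\mu^3\jb{x/\mu}^3.
\]

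Where $|x|\leq1$, we have $\nu=e_r+o(1)$ and $|\tilde K-K|\leq C\alpha$. So \eqref{MoveK} gives
$-2r\tilde J=-2rJ-\alpha\,\dz P_2+o(\alpha)$, and \eqref{Taylor} yields
$|\tilde J|\leq C\alpha\mu^{-1}(\mu+|x|)^3$. Where $|x|\geq1$, estimates \eqref{J-bound} and
\eqref{FrameChange} give $|\tilde J|\leq C\alpha\mu^{2-k}|x|^k$. In both cases,
\[
 |\tilde J|\leq C\alpha\mu^2\jb{x/\mu}^k.
\]

Now $\tilde\rho\to\mu$, and $\jb{\tilde x/\tilde\rho}/\jb{x/\mu}\to1$ uniformly on $\cM_s$. Therefore
\[
 \tilde\rho^{-2}|\tilde\Phi|\leq C\mu\,\delta\jb{\tilde x/\tilde\rho}^3,\qquad
 \tilde\rho^{-1}|\tilde J|\leq C\mu\,\alpha\jb{\tilde x/\tilde\rho}^k.
\]
Since $C$ is independent of $\mu$, we can fix $\mu$ with $C\mu\leq\frac12$. This proves [N1] and [N2].

Finally, \eqref{FrameChange}, \eqref{Cone}, and \eqref{LinearGrowth} show that on $\cM_s$,
\[
 \frac{|\tilde z-z|}{r}+|\tilde\omega-\omega|\leq\frac{C'\alpha}{\sqrt B}\leq\frac{C'\delta}{B}.
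\]
So $\cM_s$ is a graph in the new frame by [F4]. Also $\tilde B\leq B+C\delta$ and
$|\tilde x-x|\leq C\delta B^{-1}\jb x$, whence
\[
 2\mu+\tilde B^{1/2}|\tilde x|\leq(1+C'\delta/B)\big(2\mu+\sqrt B|x|\big).
\]
Thus \eqref{Renewed} holds in the new frame, with $\tilde B$ and $\kappa-C'\delta/B$ in place of $B$
and $\kappa$. As $\tilde\rho\leq2\mu$, this gives [N3]. Theorem~\ref{Improvement} is proved.\qed

\section{The iteration}\label{Iteration}

Write $V^2=\rho_0^2+B_0x^2$, so that $1\leq\rho_0\leq2$ and $\frac23b_0\leq B_0\leq2b_0$. Starting from
$t_0=0$, $\kappa_0=2\kappa_*$, and the given frame $X_0$, we apply Theorem~\ref{Improvement}
repeatedly, rescaling each time. This produces times $t_{n+1}=t_n+s\rho_n^2$, frames $X_n=(x_n,z_n)$,
and numbers $\rho_n,B_n,\kappa_n$. At the $n$th stage, we use the error bounds
\[
 \delta_n=\ve\,2^{-n-1}B_0^{3/2}+\ve^{-1}B_n^{5/2},\qquad\alpha_n=\ve^2\,2^{-n-1}B_0^{3/2}.
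\]

\begin{theorem}\label{Iterate}
If $\eta$ is sufficiently small, then for every $n$, the surface $\cM_{t_n}$ is a
$(B_n,\delta_n,\alpha_n,\kappa_n)$-neck of radius $\rho_n$ in the frame $X_n$, with parameters
satisfying \eqref{Range}. Moreover, $t_n\nearrow T<\infty$, and
\begin{equation}\label{Asymptotics}
 \rho_n^2=\{2+o(1)\}(T-t_n),\qquad B_n=\frac{1+o(1)}{nL}=\frac{1+o(1)}{-\log(T-t_n)}.
\end{equation}
The frames converge to a frame $X_\infty$, and for $j\leq n\leq\infty$,
\begin{equation}\label{Drift}
 |z_n-z_j|+B_j|x_n-x_j|\leq C\delta_j(\rho_j+|X_j|).
\end{equation}
\end{theorem}

\begin{proof}
We prove the neck property by induction, together with the bounds
\begin{equation}\label{Induction}
 (\tfrac9{10})^nB_0\leq B_n\leq4B_0,\qquad\kappa_*\leq\kappa_n\leq2\kappa_*.
\end{equation}
For small $B_0$, these imply \eqref{Range}. The case $n=0$ follows from [H1]--[H3].

Suppose that the claim holds for all $j\leq n$. For these $j$, Theorem~\ref{Improvement} gives
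\begin{equation}\label{Recursion}
 B_{j+1}=B_j-LB_j^2+\cO(\delta_j)=B_j\big(1+\cO(B_0^{1/2})\big),\qquad
 \frac{\rho_{j+1}}{\rho_j}=\mu+\cO(B_j).
\end{equation}
So $B_{n+1}\geq\frac9{10}B_n$ and $\delta_{n+1}\geq\frac12\delta_n$, and $\cM_{t_{n+1}}$ is a neck with
the stated parameters. Since $L\geq\log16>2$, concavity of the square root gives
\[
 B_{j+1}^{1/2}\leq B_j^{1/2}-\tfrac12LB_j^{3/2}+C\delta_jB_j^{-1/2}
 \leq B_j^{1/2}-B_j^{3/2}+C(\tfrac23)^jB_0.
\]
Summing over $j$, we find that
\begin{equation}\label{Sums}
 B_{n+1}^{1/2}+\sum_{j\leq n}B_j^{3/2}\leq2B_0^{1/2},\qquad\text{and hence}\qquad
 \sum_{j\leq n}\frac{\delta_j}{B_j}\leq CB_0^{1/2}.
\end{equation}
This proves \eqref{Induction} for $n+1$ and completes the induction.

By \eqref{Sums}, $B_n\to0$. Because $(\frac9{10})^{5/2}>\frac12$, we also have
$\delta_n\ls B_n^{5/2}$. So \eqref{Recursion} gives $B_{n+1}^{-1}-B_n^{-1}\to L$ and
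$\rho_{n+1}/\rho_n\to\mu$. Therefore $t_n$ has a finite limit $t_\infty\leq T$, and
\[
 t_\infty-t_n=s\sum_{j\geq n}\rho_j^2=\{\tfrac12+o(1)\}\rho_n^2,\qquad-\log\rho_n^2=\{1+o(1)\}nL.
\]
At its farthest point from the axis, the curve $\cM_{t_n}\cap\{x_n=0\}$ has curvature at least
$1/(2\rho_n)$, directed along $-e_r$. So $|A|\geq\kappa_*/(2\rho_n)$ there. Hence $t_\infty=T$, and
\eqref{Asymptotics} follows.

Lastly, Theorem~\ref{Improvement} gives
\[
 |z_{i+1}-z_i|\leq C\alpha_i(\rho_i+|X_i|),\qquad
 |x_{i+1}-x_i|\leq C\rho_i\delta_i/B_i+C\alpha_i|X_i|.
\]
With \eqref{Sums}, this implies $\rho_i+|X_i|\leq C(\rho_j+|X_j|)$ for $i\geq j$. By
\eqref{Recursion}, both $\alpha_i$ and $\rho_i\delta_i/B_i$ are multiplied by at most $\frac34$ at each
step. Summing over $i\geq j$ proves the convergence of the frames and \eqref{Drift}.
\end{proof}

We record for later use that
\begin{equation}\label{Rates}
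 B_n\asymp\frac1{n+1},\quad|B_{n+1}-B_n|\ls B_n^2,\quad\delta_n\ls B_n^{5/2},\quad
 \frac\mu2\leq\frac{\rho_{n+1}}{\rho_n}\leq\frac12.
\end{equation}

\section{Estimates for the decomposition}\label{Decomposition}

\subsection{Admissible and optimal frames}
We call a frame $X=(x,z)$ \emph{$n$-admissible} if
\[
 |z-z_j|+B_j|x-x_j|\leq C_2\,\delta_j(\rho_j+|X_j|)\qquad\text{for all }j\leq n,
\]
where $C_2$ is a large constant depending only on $c_*$. By \eqref{Drift}, $X_\infty$ is
$n$-admissible for every $n$.

Let $X$ be $n$-admissible, let $j\leq n$, and rescale so that $\rho_j=1$. For $0\leq B\leq B_j$, we have
\begin{equation}\label{PolynomialChange}
 \big|(r^2-Bx^2)-(r_j^2-Bx_j^2)\big|\leq C\delta_j\jb{X_j}^2.
\end{equation}
For $t\in[t_j,t_{j+1}]$, Theorem~\ref{Improvement}\textsc{(i)} shows that on $\cM_t$,
\[
 \delta_j\jb{X_j}\leq CB_0r_j\qquad\text{and}\qquad|x-x_j|\leq CB_0^{1/2}\jb{x_j}.
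\]
So by \eqref{FrameChange} and [F4], \emph{in any $n$-admissible frame, $\cM_t$ is a graph with
$\omega\geq\kappa_*/4$ for $0\leq t\leq t_{n+1}$.} The other bounds of
Theorem~\ref{Improvement}\textsc{(i)} carry over as well. On $[t_j,t_{j+1}]$, let $m(t),B(t)$ solve
\eqref{ODE} with initial values $\rho_j^2,B_j$, and put $W=\sqrt{m(t)+B(t)x^2}$. Then on that interval,
still with $\rho_j=1$,
\begin{equation}\label{Admissible}
\begin{gathered}
 c\big(1+B_j^{1/2}|x|\big)\leq u\leq C\jb x,\qquad|u^2-W^2|\leq C\delta_j\jb x^3,\\
 |J|\leq C\alpha_j\jb x^k+C\delta_j\jb x.
\end{gathered}
\end{equation}

\begin{lemma}\label{OptimalExists}
For all large $n$, there is an $n$-admissible frame that is optimal at time $t_n$, with
$\lambda_\opt^2=\{\frac12+o(1)\}\rho_n^2$ and $b_\opt=\{1+o(1)\}B_n$.
\end{lemma}

\begin{proof}
Work in the frame $X_n$ with $\rho_n=1$, and put $\Phi=r^2-1-B_nx^2$. Let $\Lambda$ be an absolute
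constant, fixed below. For $\|P\|\leq\Lambda$, apply Lemma~\ref{Move} to $1$, $B_n$, and $\delta_nP$.
The sequence $\delta_n$ is eventually decreasing and tends to zero, so for large $n$ we have
$\delta_n\leq\delta_j$ for all $j\leq n$. The sequence $\rho_n\delta_n/B_n$ is decreasing. Hence
\eqref{MoveFrame} and \eqref{Drift} show that the new frame is $n$-admissible.

Let $\tilde u$ be the graph function in this frame, and define $\lambda,b>0$ by
\[
 \tilde W^2:=\tilde m+\tilde B\tilde x^2=\frac{2\lambda^2+b\tilde x^2}{1+\frac12b}.
\]
As $n\to\infty$, we have $\lambda^2\to\frac12$ and $b/B_n\to1$, and the weight in
Definition~\ref{Optimal} tends to $e^{-\tilde x^2/2}$. Identify $\cP$ with its restriction to the unit
cylinder, which is the span of the seven functions in that definition. Let $G(P)\in\cP$ be the
orthogonal projection, for the weight determined by $\lambda$ and $b$, of the function
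\[
 \frac{2(\tilde u-\tilde W)}{\delta_n}
 =\frac{2}{\tilde u+\tilde W}\Big(\frac{\Phi}{\delta_n}-P+o(1)\jb{\tilde x}^2\Big).
\]
The equality is \eqref{MovePhi}, evaluated at the point of $\cM_{t_n}$ with coordinates
$(\tilde x,\tilde\theta)$. That point tends to $(\tilde x,\cos\tilde\theta,\sin\tilde\theta)$. The
factor $2/(\tilde u+\tilde W)$ is at most $3$ and tends to $1$, and
$|\Phi|/\delta_n\leq2\jb{\tilde x}^3$. These limits are locally uniform in $\tilde x$ and uniform in
$P$. By dominated convergence,
\[
 \|G(P)+P\|\leq C_3+o(1),
\]
with an absolute constant $C_3$ that does not depend on $\Lambda$. Take $\Lambda=C_3+1$. For large
$n$, the continuous map $P\mapsto G(P)+P$ sends the ball $\|P\|\leq\Lambda$ into itself. By Brouwer's
theorem it has a fixed point. There $G(P)=0$, which means that the frame is optimal.
\end{proof}

\subsection{The derivative estimates}
Let
\[
 \cD=u^{-2}|u_\theta|+u^{-1}|u_{x\theta}|+u^{-2}|u_{\theta\theta}|
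 +u^{-1}|u_{xx\theta}|+u^{-2}|u_{x\theta\theta}|+u^{-3}|u_{\theta\theta\theta}|.
\]

\begin{lemma}\label{Derivatives}
Let $n\geq1$ and $t\in[t_n,t_{n+1}]$. In any $n$-admissible frame, rescaled so that $\rho_n=1$, one has
$\cD\ls B_n^2$.
\end{lemma}

\begin{proof}
In these units, the flow has existed for a time $\gtrsim4^n$. So [F2] gives
$|\nabla^jA|\ls\ell^{-1-j}$, where $\ell=\min\{r,2^n\}\gtrsim1$. By \eqref{Normal}, the slopes
\[
 p=u_x=-\frac{\nu\cdot e_x}{\omega},\qquad
 q=\frac{u_\theta}{u}=-\frac{\nu\cdot e_\theta}{\omega}=-\frac{J}{r\omega}
\]
then satisfy $|\nabla^jp|+|\nabla^jq|\ls\ell^{-j}$. Thus the tangent fields $\dx=e_x+pe_r$ and
$u^{-1}\dz=e_\theta+qe_r$ are bounded, with bounded derivatives. Differentiating $u_\theta=uq$ along
them, we get
\begin{equation}\label{D-by-q}
 \cD\ls r^{-1}|q|+|\nabla q|+|\nabla^2q|.
\end{equation}

Where $|x|\geq B_n^{-3}$, estimates \eqref{Rates} and \eqref{Admissible} give
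$\cD\ls\ell^{-1}\ls B_n^{5/2}$.

Where $|x|\leq2B_n^{-3}$, we use the fact that $\alpha_n\ls2^{-n}$ decays faster than any power of
$B_n$. By \eqref{Admissible} with $j=n-1$ and $j=n$,
\[
 |J|\ls B_n^{5/2}\jb x\ls B_n^2r\qquad\text{on }[t_{n-1},t_{n+1}].
\]
Interior Schauder estimates for \eqref{Jacobi}, on parabolic balls of a fixed small radius, give the
same bound for $\nabla J$ and $\nabla^2J$ at time $t$ where $|x|\leq B_n^{-3}$. The function
$(r\omega)^{-1}$ and its first two derivatives are $\ls r^{-1}$. So \eqref{D-by-q} yields
$\cD\ls B_n^2$.
\end{proof}

\subsection{The pointwise estimates}
Far from the waist, we compare the surface with the hyperboloids of earlier stages. For $x\neq0$, let
$j(x)$ be the least index $j$ with $|x|\geq\rho_j/B_j$.

\begin{lemma}\label{Pointwise}
Let $t\in[t_n,t_{n+1}]$. In any $n$-admissible frame,
\begin{equation}\label{Frozen}
 \big|u-B_j^{1/2}|x|\big|\ls B_j|x|\qquad\text{if }j=j(x)\leq n.
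\end{equation}
After rescaling so that $\rho_n=1$, one has for all $x$ that
\begin{equation}\label{u-W}
 |u-W|\ls B_n^{5/2}\jb x^3,\qquad|u-W|\ls B_n\jb x\log^2(2+|x|).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Ambient}, $|\Box(r_j^2-B_jx_j^2)|\leq6$ at all times. Normalize for a moment so that
$\rho_j=1$ and $t_j=0$; then $T\leq1$. By [N1], \eqref{Barrier}, and [F3],
\[
 |r_j^2-B_jx_j^2|\leq1+6t+\delta_j\psi(x_j,t)\qquad\text{for }0\leq t<T.
\]
We pass to the admissible frame by \eqref{PolynomialChange}, noting that $|X_j|\ls\rho_j+|x|$ on
$\cM_t$ by \eqref{Admissible}. In the original units, the result is
\[
 |u^2-B_jx^2|\ls\rho_j^2+B_j^{5/2}|x|^3/\rho_j.
\]
If $j=j(x)\geq1$, then $|x|\asymp\rho_j/B_j$, so the right side is $\ls B_j^{3/2}x^2$. Dividing by
$B_j^{1/2}|x|$ gives \eqref{Frozen}. If $j(x)=0$, then \eqref{Frozen} says only that $u\ls|x|$, which
we know.

Now let $\rho_n=1$. Since $W\gtrsim\max\{1,B_n^{1/2}\jb x\}$, estimate~\eqref{Admissible} gives
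\[
 |u-W|\ls\min\big\{B_n^{5/2}\jb x^3,\ B_n^2\jb x^2\big\}.
\]
This proves the first bound in \eqref{u-W}, and the second where $|x|\leq1/B_n$. Where
$|x|\geq1/B_n$, we have $j=j(x)\leq n$ and $\big|W-B_n^{1/2}|x|\big|\ls B_n|x|$. By \eqref{Rates},
\[
 |B_j^{1/2}-B_n^{1/2}|\ls(n-j)B_j\qquad\text{and}\qquad B_j\ls(1+n-j)B_n.
\]
So \eqref{Frozen} gives $|u-W|\ls(1+n-j)^2B_n|x|$. Since $|x|\geq\rho_j\geq2^{n-j}$, the second bound
follows.
\end{proof}

\section{Proof of the Main Theorem}\label{Finish}

\begin{proof}[Proof of the Main Theorem]
Part~\textsc{(i)} is contained in Theorem~\ref{Iterate}.

Fix a large $n_0\geq2$. For $n\geq n_0$, let $(x,r,\theta)_n$ be the system given by
Lemma~\ref{OptimalExists}. We discard the times $t_1,\dots,t_{n_0-1}$, and renumber at the end of the
proof. Part~\textsc{(iii)} follows from that lemma and \eqref{Asymptotics}.

We turn to Part~\textsc{(ii)}. The $n$th system is $n$-admissible, so $\cM_t$ is a graph in it for
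$t\leq t_n$, and the systems converge to $X_\infty$. In the frame $X_\infty$, the surface is a graph
for all $t<T$. By \eqref{Admissible} and \eqref{Asymptotics},
\[
 u^2=\{2+o(1)\}(T-t)\qquad\text{as }t\nearrow T,
\]
uniformly for bounded $x/\sqrt{T-t}$. So $u(0,\cdot,t)\to0$. With [F2], this also shows that the
parabolic rescalings at the origin converge smoothly to the shrinking cylinder.

Let $\bar x\neq0$. By \eqref{Admissible}, $\cM_{t_n}$ lies outside the cone $r<cB_n^{1/2}|x|$, so its
squared distance from $\bar X=(\bar x,0)$ is at least $cB_n\bar x^2$. Because
$\Box|X-\bar X|^2=-4$, [F3] gives
\[
 u(\bar x,\theta,t)^2\geq cB_n\bar x^2-4(T-t_n)\qquad\text{for }t_n\leq t<T.
\]
The right side is positive for large $n$. By [F2], $u$ therefore converges smoothly to a positive
limit on compact subsets of $\{x\neq0\}$. The formula for $u(x,\theta,T)$ follows by letting
$n\to\infty$ in \eqref{Frozen}, because $-2\log|x|=\{1+o(1)\}/B_{j(x)}$ by \eqref{Asymptotics}.

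For Part~\textsc{(iv)}, let $n>n_0$, and let $m(t),B(t)$ be the solution of \eqref{ODE} attached to
$[t_{n-1},t_n]$. Define $\lambda,a,b$ on that interval by
\[
 (\lambda^2)'=\frac{2\lambda^2}{m}-2,\quad\lambda(t_n)=\lambda_\opt(t_n),\qquad
 a=1-\frac{\lambda^2}{m},\qquad b=(2-2a)B.
\]
Then $a=-\lambda\lambda'$ and $ma'=4a-2+2B(1-a)$. Now $a(t_n)=\frac12+o(1)$, and $\int dt/m$ over the
interval is bounded. So Gronwall's inequality gives $a=\frac12+o(1)$ throughout. Hence
$\lambda\asymp\rho_{n-1}$ and $b=\{1+o(1)\}B_{n-1}=\{1+o(1)\}b_\opt(t_n)$. By construction,
\[
 \lambda\phi=u-W.
\]
Since $W$ is independent of $\theta$, estimates \eqref{MainDerivative} and \eqref{MainC0} follow from
Lemmas~\ref{Derivatives} and \ref{Pointwise}, respectively.

On the one remaining interval $[0,t_{n_0}]$, take $a=\frac12$, $b=b_\opt(t_{n_0})$, and
$\lambda^2=\lambda_\opt^2(t_{n_0})+t_{n_0}-t$. There it is enough that $u\ls\jb x$ and that $\cD$ be
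bounded. The first holds by \eqref{Admissible}. The second holds by the computation leading to
\eqref{D-by-q}, since $A$, $\nabla A$, $r^{-1}$, and $\omega^{-1}$ are bounded on that interval.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{Implies}}\label{AppA}

We quote the parts of the assumptions of \cite[Section~2.2]{GK15} that we need. We may suppose that
$c_*\leq\frac12$.

Assumption~[A4] is $|a_0-\frac12|<c_0$, and [A2] implies that $u_0>1$. Assumption~[A1] includes a
small Lipschitz bound for $u_0$ and the inequalities $u_0\geq c_*V$ and
$|\dz u_0|\leq b_0^{21/10}\jb x^5$.\footnote{The Lipschitz constant is printed as $2b_0$ in the arXiv
version. Since $V$ has asymptotic slope close to $b_0^{1/2}$, presumably $2b_0^{1/2}$ is meant. Any
fixed bound is enough for us.} These give [H1] and [H3]. Assumption~[A5] bounds
$u_0^{-j}\dx^i\dz^ju_0$ for $2\leq i+j\leq3$, which together with [H1] gives [H4].

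Assumption~[A3] includes the bound
\[
 |u_0-V|\leq\min\big\{b_0^{8/5}\jb x^3,\ b_0^{13/20}\jb x^{11/10}\big\}
 =b_0^{1/10}\min\{\zeta^3,\zeta^{11/10}\},
\]
where $\zeta=b_0^{1/2}\jb x$. It follows that $u_0+V\leq C\max\{1,\zeta^{11/10}\}$. Multiplying these
two inequalities gives $|u_0^2-V^2|\leq Cb_0^{1/10}\zeta^3$, which is [H2] once
$Cb_0^{1/10}\leq\eta$.\qed

\section{Proof of Lemma~\ref{Move}}\label{AppB}

Let $S$ be the skew-symmetric map $S(x,z)=\frac12(\xi_1\cdot z,\,-x\xi_1)$, and define
\[
 \tilde X=e^SX+\tfrac12\big(p_1/B,\,-\xi_0\big).
\]
Then
\[
 \tilde z=z-\tfrac12(\xi_0+x\xi_1)+\cO(\sigma^2|X|),\qquad
 \tilde x=x+\frac{p_1}{2B}+\cO(\sigma|X|),
\]
which gives \eqref{MoveFrame}. Squaring, we obtain
\begin{align*}
 \tilde r^2&=r^2-(\xi_0+x\xi_1)\cdot z+\cO(\sigma^2)\jb X^2,\\
 \tilde B\tilde x^2&=Bx^2+p_2x^2+p_1x+\cO\big(B\sigma+\|P\|^2/B\big)\jb X^2,
\end{align*}
and \eqref{MovePhi} follows.

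Regard $\xi_0$ and $\xi_1$ as vectors orthogonal to $e_x$. The new axis has direction
$e_x+\frac12\xi_1+\cO(\sigma^2)$ and passes through the point
$\frac12e^{-S}\xi_0=\frac12\xi_0+\cO(\sigma^2)$. Therefore
\[
 \tilde K-K=\tfrac12\big(\xi_1\times X+\xi_0\times e_x\big)+\cO(\sigma^2)\jb X.
\]
The inner product of the main term with $2re_r$ is $(\xi_0+x\xi_1)\cdot re_\theta=\dz P$. This proves
\eqref{MoveK}.\qed

\end{document}
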